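\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Lap{{\mathcal L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Stationary analysis of the local choice problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A loss network is considered in which one-server queues with capacity $K$ sit at the vertices of a graph, and each customer chooses between two neighboring queues, taking the place that has been free for the longest time. The stationary distribution is expressed in terms of a random surface confined between two walls. This shows that the power of two choices survives locality from dimension two on. For regular graphs with $N$ vertices, bounded degree and dimension at least two, the blocking probability exceeds the unavoidable overload by $O(e^{-cK}+1/(NK))$, uniformly in the load. For the infinite $d$-dimensional lattice at critical load, asymptotics are obtained in every dimension. The blocking probability is equivalent to $8\pi^2/K^3$ for $d=1$, and equals $2^{-(2d-1)K/(3d-1)+o(K)}$ for $d\ge3$. For $d=2$, its exponential rate is an explicit function of one homogenization constant. Finally, in the corresponding closed vehicle-sharing network, empty stations and blocked pairs of stations are exponentially rare, whatever fixed fraction of the docks the fleet fills.
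\end{abstract}

\maketitle

\section{Introduction}

Two situations are well understood in which customers choose between two queues. The first is that of an isolated pair, whose analytical study goes back to Kingman \cite{Kingman}. For two queues with capacity $K$, Dester, Fricker and Tibi \cite{DFT} compute the blocking probability under join-the-shortest-queue (JSQ). At critical load it equals $(2K+2^{-K})^{-1}$, about half of its value without choice. The second is that of a large system in which the two queues are sampled among all queues \cite{Mitz,VDK}. The gain is then of another order. In the bike-sharing model of Fricker and Gast \cite{FG}, the best proportion of empty or full stations drops from $2/(K+1)$ to an exponentially small function of $K$.

A cyclist, however, can only compare stations that are close to each other. Whether the exponential gain persists under such a \emph{local choice} is examined by simulation in \cite{FG}. This question is also the motivation of \cite{DFT}, where the local dynamics are regarded as intractable and the network is replaced by disjoint pairs.

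Few results are available for local choice. Mean-field limits hold when the degree of the graph tends to infinity \cite{BMW}. For fixed degree, Gast \cite{Gast} proposes a pair approximation, and Dester et al.~\cite{DFM} study the ring in light traffic. Bonald et al.~\cite{BCM} derive recursions for balanced fairness on lines and rings. For allocation without departures, see Peres et al.~\cite{PTW}, whose bounds rely on expansion, Bansal and Feldheim \cite{BF}, whose strategy is global, and the recent lower bounds of Okechukwu \cite{Ok}. As far as we know, exponentially small losses at critical load have not been proved for any local rule on a planar grid.

The objective of this paper is to answer the question for the \emph{oldest free place} rule: among the free places of the two queues, the customer takes the one that was vacated first. This is the token algorithm of Comte \cite{Comte}, which extends the longest-idle-server rule \cite{AW} and implements the insensitive load balancing of \cite{BJP}. It only uses the two queues concerned and has no parameter. It may be seen as a noisy form of JSQ, since a queue with more free places tends to have an older one. Its stationary distribution has a known product form. But the normalizing constant is a sum over all orderings of the free places of the network, from which the behavior of a large grid cannot be read.

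We first show that this product form is a mixture over a \emph{solid-on-solid} surface lying between two walls, and that the blocking probability is the pressure on the lower wall (Theorem~\ref{surface}). Losses are then proved to be exponentially small in $K$ on all large graphs of dimension at least two (Theorem~\ref{general}). No rule does better, up to the constant in the exponent. For the lattice $\Z^d$ at critical load, the blocking probability $B_d(K)$ satisfies
\[
B_1(K)\sim\frac{8\pi^2}{K^3},\qquad B_2(K)=e^{-\theta_2K+o(K)},\qquad B_d(K)=2^{-\frac{2d-1}{3d-1}K+o(K)}\quad(d\ge3),
\]
where $\theta_2$ is identified and lies strictly between $0.18$ and $\frac35\log2$ (Theorem~\ref{lattice}). The plane is thus the critical case. The gain is exponential there, but long-wave fluctuations lower its rate. Disjoint groups of bounded size, whose losses are at least of order $1/K$, miss all three behaviors. The exponential bound is finally extended to a closed vehicle-sharing network (Theorem~\ref{closed}). Our upper bounds are not proved for JSQ itself, for which the corresponding questions remain open.

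Several tools come from statistical mechanics. Surfaces between walls are studied by Bricmont et al.~\cite{BEF}. The representation by Gaussian fields with random resistances, with its convexity and monotonicity properties, is taken from \cite{BiS,BrS,Buch}, and Armstrong and Wu \cite{ArW} obtain the scaling limit of the solid-on-solid surface. We also use a maximum principle argument of Berger and Biskup \cite{BB} and shifts of Mermin--Wagner type \cite{Pfister}. What is needed from these works is proved below.

Section 2 deals with general graphs, Section 3 with lattices, and Section 4 with the closed network.

The model is the following. A connected simple graph $(V,E)$ with $N$ vertices is given, regular with degree $\Delta\ge2$, and we set $\beta=1/\Delta$. Each vertex is a one-server queue with $K\ge1$ places and exponential service times with parameter $1$. Customers arrive at each edge according to a Poisson process with rate $2\beta\rho$, so that the load per server is $\rho$. They take the oldest free place of the two endpoints, and are lost if both are full. In the sequel, $c$ and $C$ denote positive constants that may change from line to line and never depend on $N$ or $K$.

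\section{The general graph model}

Let $v_x$ be the number of free places at $x$, and $|v|=\sum_xv_x$. At stationarity, let $B_e$ be the probability that both ends of $e$ are full, and $I_x$ the probability that $x$ is empty. Their averages over edges and vertices are denoted by $B(\rho)$ and $I(\rho)$. Conservation of customers gives
\begin{equation}\label{conservation}
\rho\,(1-B(\rho))=1-I(\rho).
\end{equation}
We write $B=B(1)=I(1)$. Edges are oriented arbitrarily, and $\nabla_eu=u_x-u_y$ if $e$ goes from $x$ to $y$. A \emph{flow} is a real function on the edges, $\dv$ is the adjoint of $\nabla$, and $\Lap=\dv\nabla$. Norms without subscript are Euclidean.

\subsection{Stationary blocking probability.}

The state is the word $(x_1,\dots,x_n)$ listing the locations of the free places, oldest first. Let $a_i$ be the total arrival rate at the edges that meet $\{x_1,\dots,x_i\}$, with $a_0=0$. The process is irreducible, and its stationary distribution is proportional to
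\begin{equation}\label{product}
w(x_1,\dots,x_n)=(a_1\cdots a_n)^{-1},
\end{equation}
see \cite{BK,Comte}. We recall the two partial balance relations behind this. First, the flux $a_nw$ out of the word due to arrivals equals the flux $w(x_1,\dots,x_{n-1})$ into it due to services. Second, let $v_x<K$, and define $b_i$ as $a_i$ with $x$ added to the set. The flux into the word due to customers joining $x$ is the telescoping sum
\[
\sum_{p=0}^n\frac{b_p-a_p}{a_1\cdots a_p\,b_p\cdots b_n}=\frac1{a_1\cdots a_n},
\]
which is the flux out of it due to services at $x$.

Let $p_k(t)=e^{-t}t^k/k!$ for $t>0$ and $p_k(t)=0$ otherwise. Set $F(t)=\sum_{k<K}p_k(t)$ for $t>0$ and $F(t)=1$ otherwise. For $T\in\R^V$ and $e=\{x,y\}$, write $T_e=\max(T_x,T_y)$.

\begin{theorem}\label{surface}
Let $T\in\R^V$ have density proportional to
\begin{equation}\label{density}
\exp\Big(-2\beta\rho\sum_eT_e^+\Big)\prod_xe^{T_x}F(T_x).
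\end{equation}
Given $T$, let the $v_x$ be independent, with $v_x=0$ if $T_x\le0$, and otherwise $v_x=k$ with probability $p_{k-1}(T_x)/F(T_x)$ for $1\le k\le K$. Then $v$ is distributed as the stationary vector of free places. In particular, $B_e=\P(T_e\le0)$.
\end{theorem}

\begin{proof}
Fix $v$. Label the $n=|v|$ free places and give each one an age in $(0,\infty)$. Let $T_x^+$ be the largest age at $x$, or $0$ if $v_x=0$. Suppose that the ordered ages $s_1>\dots>s_n>s_{n+1}=0$ spell the word $(x_1,\dots,x_n)$. Then
\[
2\beta\rho\sum_eT_e^+=\sum_{i=1}^na_i(s_i-s_{i+1}),
\]
so the integral of $\exp(-2\beta\rho\sum T_e^+)$ over this ordering is \eqref{product}. Each word comes from $\prod v_x!$ orderings. Dividing by this number and integrating out the ages that are not maximal leaves the factor $T_x^{v_x-1}/(v_x-1)!=e^{T_x}p_{v_x-1}(T_x)$ at each $x$ with $v_x\ge1$. At the other vertices, insert $1=\int_{-\infty}^0e^{T_x}dT_x$.
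\end{proof}

The function $F$ is the survival function of a Gamma law with mean $K$. Hence $U=-\log F$ is convex, and $U'=p_{K-1}/F\in[0,1]$. Note that $I_x=\E\,U'(T_x)$.

From now on, $\P$ and $\E$ refer to $\rho=1$. Since $2\beta\sum T_e=\sum T_x+\beta\sum|\nabla_eT|$, the weight \eqref{density} equals $\exp(-\beta\sum|\nabla_eT|-W_0(T))$, where
\[
W_a(T)=2\beta\sum_e(a-T_e)^++\sum_xU(T_x).
\]
Let $\P_0$ be the law with density proportional to $\exp(-\beta\sum|\nabla_e\varphi|)$ on the hyperplane $\{\sum\varphi_x=0\}$. This is the solid-on-solid surface, and $W_a$ represents two soft walls, one at height $a$ and one near height $K$. Define
\[
Z(a)=\int_\R\E_0\,e^{-W_a(h+\varphi)}\,dh .
\]
By Pr\'ekopa's theorem on marginals of log-concave functions, $\log Z$ is concave. Its derivative at $0$ is $-2\beta\sum B_e=-NB$. Therefore, for $a>0$,
\begin{equation}\label{pressure}
\frac1a\log\frac{Z(-a)}{Z(0)}\ \le\ NB\ \le\ \frac1a\log\frac{Z(0)}{Z(a)} .
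\end{equation}
Keeping in $W_0$ only one edge and its higher endpoint, we also get, for every $\varphi$,
\begin{equation}\label{Zupper}
\int_\R e^{-W_0(h+\varphi)}\,dh\le K+\Delta,\qquad\text{so that}\quad Z(0)\le K+\Delta .
\end{equation}

\subsection{The surface without walls.}

The identity
\[
e^{-\beta|z|}=\beta\sqrt{2/\pi}\int_0^\infty e^{-z^2/(2s^2)-\beta^2s^2/2}\,ds
\]
couples $\varphi$ under $\P_0$ with random \emph{resistances} $r_e=s_e^2$. Given $r$, the field $\varphi$ is Gaussian, with density proportional to $e^{-\mathcal E_r(\varphi,\varphi)/2}$, where $\mathcal E_r(u,u')=\sum\nabla_eu\,\nabla_eu'/r_e$. By the matrix-tree theorem, $s$ has density on $(0,\infty)^E$ proportional to
\begin{equation}\label{trees}
e^{-\beta^2\|s\|^2/2}\Big(\sum_{\mathcal T}\prod_{e\in\mathcal T}s_e^{-2}\Big)^{-1/2},
\end{equation}
where $\mathcal T$ runs over the spanning trees. We recall the following classical fact \cite{Ledoux}. If a probability has a log-concave density with respect to a standard Gaussian law, then every $1$-Lipschitz function $X$ satisfies
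\begin{equation}\label{herbst}
\log\E\,e^{t(X-\E X)}\le t^2/2,\qquad t\in\R .
\end{equation}

\begin{lemma}\label{resist}
Under $\P_0$, the following hold.

(i) The vector $r$ is stochastically smaller than a vector of independent exponential variables with mean $2/\beta^2$. It is stochastically larger than a vector of squares of independent centered Gaussian variables with variance $1/\beta^2$.

(ii) Inequality \eqref{herbst} holds for $1$-Lipschitz functions of $\beta s$.
\end{lemma}

\begin{proof}
The second factor of \eqref{trees} is increasing in each $s_e$. The density of $r$ with respect to the exponential variables is proportional to $(\sum_{\mathcal T}\prod_{e\notin\mathcal T}r_e)^{-1/2}$, which is decreasing. So (i) follows from Harris' inequality. The sum in \eqref{trees} is a sum of log-convex functions, hence is log-convex, which gives (ii).
\end{proof}

For $\mu>0$, let $\Q_\mu$ be the law under which $r$ has the same distribution as before and, given $r$, the density of $\varphi$ is proportional to $\exp(-\mathcal E_r(\varphi,\varphi)/2-\beta^2\mu\|\varphi\|^2/4)$. Set
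\[
\Gamma(\mu)=\max_x\big\langle\delta_x-1/N,\,(\Lap+\mu)^{-1}(\delta_x-1/N)\big\rangle .
\]

\begin{lemma}\label{massive}
(i) For any probability vector $p$ on $V$ and any flow $i$, possibly depending on $r$,
\[
\Var_{\Q_\mu}\big(\langle p,\varphi\rangle\mid r\big)\le\sum_er_ei_e^2+\frac2{\beta^2\mu}\,\|p-1/N-\dv i\|^2 .
\]
(ii) The relative entropy $D_\mu$ of $\Q_\mu$ with respect to $\P_0$ is at most $\frac N2\int_0^\mu\Gamma(t)\,dt$.
\end{lemma}

\begin{proof}
Let $m=\beta^2\mu/2$ and $f=p-1/N$. All operators act on vectors with sum zero. The conditional variance is $\sup_u\{2\langle f,u\rangle-\mathcal E_r(u,u)-m\|u\|^2\}$. Write $\langle f,u\rangle=\langle i,\nabla u\rangle+\langle f-\dv i,u\rangle$ and maximize each term separately to get (i).

Let $\Lap_r$ be the operator of $\mathcal E_r$. Given $r$, the relative entropy is at most $\frac12\log\det(1+m\Lap_r^{-1})$. The argument for (i), with $m=0$ and $i=\nabla\Lap^{-1}f$, shows that $\langle f,\Lap_r^{-1}f\rangle\le\sum r_e(\nabla_e\Lap^{-1}f)^2$ for all $f$ with sum zero. Thus $\E_0\Lap_r^{-1}\le(2/\beta^2)\Lap^{-1}$ by Lemma~\ref{resist}. By concavity of $\log\det$,
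\[
2D_\mu\le\log\det(1+\mu\Lap^{-1})=\int_0^\mu\operatorname{tr}(\Lap+t)^{-1}dt.\qedhere
\]
\end{proof}

The walls are now bounded by exponentials. For $0<\gamma\le1$, Chernoff's bound gives $1-F(t)\le z$, where $z=(1+\gamma)^{-K}e^{\gamma t}$. So $U\le2z$ up to the point $t_0$ at which $z=1/2$. Beyond it, $U(t)\le1+t-t_0\le e^{\gamma(t-t_0)}/\gamma$. In both cases,
\begin{equation}\label{Ubound}
U(t)\le(2/\gamma)(1+\gamma)^{-K}e^{\gamma t}.
\end{equation}
Also, $(a-T_e)^+\le\exp\big(\gamma'(a-(T_x+T_y)/2)\big)/\gamma'$ for $\gamma'>0$. Define
\[
m_1(\gamma)=\max_x\E_{\Q_\mu}e^{\gamma\varphi_x},\qquad m_2(\gamma')=\max_{\{x,y\}\in E}\E_{\Q_\mu}e^{\gamma'(\varphi_x+\varphi_y)/2}\le m_1(\gamma').
\]
The law $\Q_\mu$ is symmetric, and Jensen's inequality gives $-\log\E_0e^{-W}\le D_\mu+\E_{\Q_\mu}W$. Hence
\begin{multline}\label{master}
-\frac1N\log\E_0\,e^{-W_a(h+\varphi)}\le\frac12\int_0^\mu\Gamma(t)\,dt\\
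+\frac1{\gamma'}\,e^{\gamma'(a-h)}\,m_2(\gamma')+\frac2\gamma\,(1+\gamma)^{-K}e^{\gamma h}\,m_1(\gamma).
\end{multline}

\subsection{Bounds on the blocking probability and comparison with other rules.}

By \eqref{conservation}, every rule loses at least a fraction $(1-1/\rho)^+$ of the customers.

\begin{proposition}\label{compare}
(i) For the oldest free place rule, $B(\rho)-(1-1/\rho)^+$ is maximal at $\rho=1$.

(ii) For $\rho=1$ and any rule that sends customers to an endpoint of their edge or rejects them, the stationary loss probability is at least $\max(2^{-K-1},(NK+1)^{-1})$.
\end{proposition}

\begin{proof}
(i) The density \eqref{density} is log-supermodular, so $T$ is associated by the FKG inequality. The same holds for $v$, whose coordinates are conditionally independent and stochastically increasing in $T$. The law of $v$ depends on $\rho$ through the factor $\rho^{-|v|}$. Differentiating shows that $B(\rho)$ is nondecreasing and $I(\rho)$ is nonincreasing. It remains to note that $B(\rho)-(1-1/\rho)=I(\rho)/\rho$.

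(ii) Customers join a given queue at rate at most $2$. So the probability of length $k+1$ is at most twice that of length $k$, and $B=I(1)\ge2^{-K-1}$. Next, let $S$ be the total number of customers, and $\lambda_+,\lambda_-\le N$ its upward and downward rates. Both have mean $N(1-B)$. Stationarity of $S^2$ gives $N(1-B)=\E[S(\lambda_--\lambda_+)]\le NK\,\E[N-\lambda_+]=N^2KB$.
\end{proof}

We say that the graph has \emph{dimension at least two}, with constant $A$, if
\begin{equation}\label{dim}
\Gamma(\mu)\le A\log(2/\mu)\qquad\text{for }0<\mu\le1 .
\end{equation}
This holds when the return probability of the random walk at time $t$ is at most $1/N+C/t$. That is the case for tori of dimension $d\ge2$, and whenever every set $S$ with $|S|\le N/2$ has at least $c|S|^{1/2}$ boundary edges \cite{MP}.

\begin{theorem}\label{general}
Under \eqref{dim}, there are $c,C>0$, depending only on $\Delta$ and $A$, such that for all $K\ge1$ and $\rho>0$,
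\[
0\le B(\rho)-(1-1/\rho)^+\le C\Big(e^{-cK}+\frac1{NK}\Big).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{compare}, we may take $\rho=1$. Let $u=(\Lap+\mu)^{-1}(\delta_x-1/N)$ and $i=\nabla u$. Up to an additive constant, $u$ is the nonnegative solution of $(\Lap+\mu)u=\delta_x$. Summing this equation over a superlevel set shows that $|i_e|\le1$. For $\gamma\le\beta/2$, Lemmas~\ref{resist} and~\ref{massive} give
\[
\E_{\Q_\mu}e^{\gamma\varphi_x}\le e^{\gamma^2\mu\|u\|^2/\beta^2}\prod_e(1-\gamma^2i_e^2/\beta^2)^{-1}\le e^{\mu\|u\|^2+\|i\|^2}\le e^{\Gamma(\mu)} .
\]
Thus
\begin{equation}\label{crude}
m_1(\gamma)\le(2/\mu)^A\qquad\text{for }0<\gamma\le\beta/2,\ 0<\mu\le1.
\end{equation}
Take $\gamma=\gamma'=\beta/2$ and $H=K\log(1+\gamma)/\gamma\ge K/2$. Take also $a=H/4$ and $\mu=e^{-\gamma K/(16A)}$. For $H/2\le h\le3H/4$, the right-hand side of \eqref{master} is at most $C\mu\log(2/\mu)+Ce^{-\gamma H/4}\mu^{-A}\le Ce^{-cK}$. So $Z(a)\ge(H/4)\exp(-CNe^{-cK})$, and the result follows from \eqref{pressure} and \eqref{Zupper}.
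\end{proof}

Lower bounds will rest on the tails of $T$. Define
\[
\alpha=2-2\beta,\qquad\Phi(y)=\max_{0\le\gamma\le1}\{K\log(1+\gamma)-\gamma y\}.
\]

\begin{lemma}\label{tails}
For $y\ge0$,
\[
\P(T_e\le y)\le2B_e\,e^{\alpha y}\qquad\text{and}\qquad\P(T_x\ge y)\le C\sqrt K\,I_x\,e^{\Phi(y)} .
\]
Consequently, $B\ge cK^{-1/2}\,2^{-\alpha K/(1+\alpha)}$. The constants are absolute.
\end{lemma}

\begin{proof}
Raise both endpoints of $e$ at unit speed. The logarithm of \eqref{density} grows at rate exactly $2$ while $T_e<0$, and at rate at most $\alpha$ afterwards. So the density of $T_e$ equals $2B_ee^{2t}$ for $t<0$ and is at most $2B_ee^{\alpha t}$ for $t>0$. As $\alpha\ge1$, the first bound follows.

For $K/2\le y\le K$, Stirling's formula gives $U'(y)\ge p_K(y)\ge cK^{-1/2}e^{-\Phi(y)}$, and $\P(T_x\ge y)\le I_x/U'(y)$. Since $\Phi=0$ on $[K,\infty)$, this proves the second bound for all $y\ge K/2$. Now write the density of $T_x$ as $\omega(t)e^tF(t)$. By \eqref{density}, $\omega(t)e^{2t}$ is nondecreasing. For $0\le t\le K/2$,
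\[
I_x\ge\omega(t)e^{2t}\int_t^\infty e^{-2s}\frac{s^{K-1}}{(K-1)!}\,ds=\omega(t)e^{2t}\,2^{-K}F(2t),
\]
and $F(2t)\ge F(K)\ge c$. The density at $t$ is thus at most $CI_x2^Ke^{-t}=CI_xe^{\Phi(t)}$. Integrating over $[y,K/2]$ completes the second bound.

Finally, for $e=\{x,x'\}$, we have $1\le\P(T_e\le y)+\P(T_x\ge y)+\P(T_{x'}\ge y)$. Take $y=K\log2/(1+\alpha)$ and average over the edges.
\end{proof}

\section{The lattice model}

The graph is now the torus $(\Z/L\Z)^d$, so that $\beta=1/(2d)$ and $\alpha=2-1/d$. By symmetry, $B_e=I_x=B$. For each $K$, let $B_d(K)$ be any limit point of $B$ as $L\to\infty$. Set $\kappa_d=0$ for $d\ge3$. The constant $\kappa_2\in(0,3/\pi]$ is defined in \eqref{sigma} below.

\begin{theorem}\label{lattice}
As $K\to\infty$, $B_1(K)\sim8\pi^2/K^3$. For $d\ge2$,
\[
\lim_{K\to\infty}-\frac1K\log B_d(K)=\theta_d\stackrel{def}{=}\max_{\substack{0<\gamma\le1\\0<\gamma'\le2-1/d}}\ \frac{\log(1+\gamma)}{(1+\gamma/\gamma')(1+\kappa_d\gamma\gamma')}\,.
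\]
In particular, $\theta_d=\frac{2d-1}{3d-1}\log2$ for $d\ge3$, while $0.18<\theta_2<\frac35\log2$.
\end{theorem}

The last sentence follows from the formula. Indeed, for $\kappa_d=0$ the maximum is at $(1,\alpha)$, and for $d=2$ the choice $(0.7,1)$ gives the lower bound.

\begin{remark}
By Lemma~\ref{tails}, the exponent of this rule is at most $\frac23\log2$ on every regular graph, including the complete graph. The six neighbors of the cubic lattice already give $\frac58\log2$.
\end{remark}

\subsection{The ring.}

Let $k(t)=e^{-|t|/2}/4$, whose Fourier transform is $1/(1+4\omega^2)$. Consider the operator with kernel
\[
k_a(s,t)=k(s-t)\,e^{-(a-\max(s,t))^+}\sqrt{F(s)F(t)} .
\]
It is symmetric and Hilbert--Schmidt, with a positive kernel. We have $Z(a)=\operatorname{tr}(k_a^N)/k^{*N}(0)$, and $k^{*N}(0)$ is of order $N^{-1/2}$. So $N^{-1}\log Z(a)$ tends to $\log\Lambda(a)$, where $\Lambda(a)$ is the largest eigenvalue.

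Let $a=bK$ with $|b|<1/2$, and let $\eta>0$ be small. First take for $f$ one arch of a sine, supported on $[a,(1-\eta)K]$. On this interval $F\ge1-e^{-cK}$. Since $\langle f,k*f\rangle\ge\|f\|^2-4\|f'\|^2$,
\[
\Lambda(a)\ge1-4\pi^2(1-b-\eta)^{-2}K^{-2}-O(e^{-cK}).
\]
Next let $\omega=\pi/((1-b+4\eta)K)$. Take $f(t)=\cos\omega(t-(K+a)/2)$ on $[a-\eta K,K+\eta K]$, extended by constants. This function is bounded below uniformly in $K$. For $s\in[a-\eta K/2,K+\eta K/2]$,
\[
k_af(s)\le k*f(s)\le f(s)/(1+4\omega^2)+O(e^{-cK}).
\]
For larger $s$, $F(s)\le e^{-cK}$. For smaller $s$, we have $|s-t|+(a-\max(s,t))^+\ge\eta K/2$. In both cases $k_af(s)=O(e^{-cK})$. Schur's test gives $\Lambda(a)\le(1+4\omega^2)^{-1}+O(e^{-cK})$.

Letting $\eta\to0$, we conclude that $K^2\log\Lambda(bK)\to-4\pi^2/(1-b)^2$. By \eqref{pressure}, for $0<b<1/2$, the limit points of $K^3B_1(K)$ lie between $4\pi^2(1-(1+b)^{-2})/b$ and $4\pi^2((1-b)^{-2}-1)/b$. Both tend to $8\pi^2$ as $b\to0$. This proves Theorem~\ref{lattice} for $d=1$.

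\subsection{The planar constant.}

Here $d=2$ and $\beta=1/4$. Let $\mathcal C$ be the class of bounded Lipschitz functions of finitely many of the $s_e$.

\begin{lemma}\label{limit}
As $L\to\infty$, the law of $r$ under $\P_0$ converges locally to a law $\nu$. This law has the symmetries of $\Z^2$, is ergodic under each nonzero translation, and satisfies $\E_\nu r_e=24$.
\end{lemma}

\begin{proof}
Formula \eqref{trees} also defines a law $\nu_\ell$ on the edges of an $\ell\times\ell$ box, viewed as a graph on its own. In either graph, the conditional density of $s_e$ given the other variables is proportional to $e^{-\beta^2s_e^2/2}(1+R/s_e^2)^{-1/2}$, where $R$ is the effective resistance between the ends of $e$ once $e$ is removed. This law increases with $R$ in the likelihood ratio order. Moreover, $R$ increases with the other variables, and is larger in the box than in the torus. By Holley's coupling of heat-bath dynamics, $\nu_\ell$ dominates the restriction of the torus law to the box.

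The second factor of \eqref{trees} is homogeneous of degree $|V|-1$, so $\beta^2\|s\|^2$ has mean $|E|+|V|-1$. The mean resistance per edge is thus $24+O(1/\ell)$ for both laws. In the monotone coupling, the mean of $|s_e-s'_e|$, averaged over the box, is then $O(\ell^{-1/2})$. For $f\in\mathcal C$, it follows that $\E_0f$ is within $O(\ell^{-1/2})$ of the $\nu_\ell$-mean of the average of the translates of $f$ in the box. The latter does not depend on $L$. With the tightness and uniform integrability given by Lemma~\ref{resist}(i), this proves convergence and $\E_\nu r_e=24$.

Lemma~\ref{resist} passes to the limit. The average of $n$ translates of $f\in\mathcal C$ along a line has Lipschitz constant $O(n^{-1/2})$, so its variance tends to $0$. This proves ergodicity.
\end{proof}

For a function on the faces of the lattice, let its $\curl$ be the flow given on each edge by the value on the left minus the value on the right. It has zero divergence. Any $f\in\mathcal C$ defines a function on the faces by translating $r$. For stationary flows, let $(j,j')=\E_\nu\sum r_ej_ej'_e$, the sum being over the two edges leaving the origin in the positive directions. Let $\mathbf e_1,\mathbf e_2$ be the constant unit flows along the axes. Define
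\begin{equation}\label{sigma}
\sigma^2=\inf_{f\in\mathcal C}(\mathbf e_1+\curl f,\ \mathbf e_1+\curl f),\qquad\kappa_2=\frac{\sigma^2}{8\pi},\qquad g=4\kappa_2 .
\end{equation}
For $k\ge1$, let $R_k$ be the effective resistance between $\{|x|\le e^{k-1}+1\}$ and $\{|x|\ge e^k\}$. Let $\psi_k\in[0,1]$ be the corresponding potential, equal to $1$ on the first set and to $0$ on the second. Then $\mathcal E_r(\psi_k,\psi_k)=1/R_k$, and the $\nabla\psi_k$ have disjoint supports.

\begin{lemma}\label{annuli}
We have $0<\sigma^2\le24$, and $\min(R_k,g)\to g$ in $\nu$-probability as $k\to\infty$.
\end{lemma}

\begin{proof}
Taking $f=0$ gives $\sigma^2\le24$. By Lemma~\ref{resist}, for small $\delta$ the edges with $r_e<\delta$ are dominated by subcritical percolation. Let $Y(x)$ be the smallest first coordinate in the cluster of $x$. Then $Y(x)-x_1$ is stationary and square integrable. So $\E_\nu\sum j_e\nabla_eY=-1$ for every $j=\mathbf e_1+\curl f$. As $\nabla Y$ vanishes where $r_e<\delta$, the Cauchy--Schwarz inequality gives $(j,j)\ge c$.

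For $a=1,2$, let $j^a$ be the element of minimal norm in the closure of $\mathbf e_a+\curl\mathcal C$. It has zero divergence. It is orthogonal to all curls, which means that the integrable field $rj^a$ has zero circulation around each face. So $rj^a=-\sigma^2\nabla X_a$ for a function $X_a$ with $X_a(0)=0$, which is harmonic for the conductances $1/r$. By orthogonality and symmetry,
\[
(j^a,\mathbf e_b)=(j^a,j^b)=\sigma^2\delta_{ab}.
\]
Hence $X(x)-x$ has stationary centered increments, and $\E_\nu\sum\nabla_eX_a\nabla_eX_b/r_e=\delta_{ab}/\sigma^2$.

Cut $[-n,n]^2$ by a grid of lattice lines with mesh $\eta n$. By the ergodic theorem along each of these finitely many lines, $\max|X(x)-x|=o(n)$ on the grid, in probability. Apply the maximum principle in each cell and let $\eta\to0$. This gives $\max|X(x)-x|=o(n)$ on the whole square.

Let $\chi$ be smooth, equal to $1$ near the closed disk of radius $1/e$, and supported in the open unit disk. Consider the function equal to $\chi(e^{-k}X(x))$ for $|x|\le2e^k$ and to $0$ elsewhere. With probability tending to one, it has the same boundary values as $\psi_k$. By the mean value theorem and the ergodic theorem, its energy tends in probability to $\sigma^{-2}\int|\nabla\chi|^2$. This energy is at least $1/R_k$, and the infimum of the integral over $\chi$ is $2\pi$. Since $g=\sigma^2/(2\pi)$, the proof is complete.
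\end{proof}

\subsection{The upper bound for $d\ge2$.}

\begin{lemma}\label{moments}
Let $0<\gamma<1$ and $0<\gamma'<\alpha$. As $\mu\to0$,
\[
\limsup_{L\to\infty}m_1(\gamma)\le\mu^{-\kappa_d\gamma^2-o(1)},\qquad\limsup_{L\to\infty}m_2(\gamma')\le\mu^{-\kappa_d\gamma'^2-o(1)} .
\]
\end{lemma}

\begin{proof}
Let $p$ be uniform on one vertex, or on the two ends of an edge, and let $t=\gamma$ or $\gamma'$ accordingly. The support of $p$ has $b=2d$ or $b=4d-2$ boundary edges, so $t/b<\beta$ in both cases.

Extend each boundary edge to a straight ray of length $\ell$. These rays are edge-disjoint. Let $i^0$ be the outward flow with value $(1-(k-1)/\ell)/b$ on the $k$th edge of each ray. Then $\dv i^0=p-q$, where $q$ is a probability vector with $\|q\|^2\le1/\ell$. Let $u=(\Lap+\mu)^{-1}(q-1/N)$. By Fourier transform, for $\mu\le1$ and large $L$,
\begin{equation}\label{fourier}
\|\nabla u\|_\infty\le C\ell^{-1/4},\qquad\|\nabla u\|^2\le\Gamma(\mu),\qquad\|\nabla^2u\|^2+\mu\|u\|^2\le C,
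\end{equation}
where $\nabla^2u$ collects the second differences. The first bound is H\"older's inequality for $|\hat q(\xi)|\cdot|\xi|^{-1}$, with exponents $4$ and $4/3$. By Lemma~\ref{massive}, for any flow $i$ with the same divergence as $i^0+\nabla u$,
\[
\E_{\Q_\mu}e^{t\langle p,\varphi\rangle}\le C\,\E_0\exp\Big(\frac{t^2}2\sum_er_ei_e^2\Big).
\]
For $d\ge3$, $\Gamma$ is bounded. Take $i=i^0+\nabla u$, with $\ell$ fixed so large that $t(1/b+C\ell^{-1/4})<\beta$. The last expectation is at most $\prod(1-t^2i_e^2/\beta^2)^{-1}\le C$, as required.

For $d=2$, we have $\lim_L\Gamma(\mu)=(4\pi)^{-1}\log(1/\mu)+O(1)$. Fix $\eta>0$. Choose $f_1,f_2\in\mathcal C$ such that the Gram matrix of the flows $J^a=\mathbf e_a+\curl f_a$ is at most $(\sigma^2+\eta)\mathrm{Id}$. Write $\nabla_au(x)$ for the value of $\nabla u$ on the edge leaving $x$ in direction $a$, and index each face by its lower left corner. Take $i=i^0+i^1$, with
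\[
i^1=\nabla u+\curl\big(f_1\nabla_1u+f_2\nabla_2u\big).
\]
On the two edges leaving $x$, we have $i^1=\sum_a\nabla_au(x)J^a$, up to an error whose norm is at most $C_\eta\|\nabla^2u\|$. Let $z_e$ be $C_\eta$ times the maximum of $|\nabla u|$ within distance two of $e$. It bounds both $|i_e^1|$ and the Lipschitz constant of $i_e^1$ as a function of $s$. By \eqref{fourier}, $\|z\|_\infty\le C_\eta\ell^{-1/4}$ and $\|z\|^2\le C_\eta\Gamma$. For $M>0$, $\sum r_ei_e^2\le Y_1+Y_2+Y_3$, where
\[
Y_1=\sum_{e\in\text{rays}}r_e(1/b+z_e)^2,\quad Y_2=\sum_e(r_e-M)^+z_e^2,\quad Y_3=\sum_e\min(r_e,M)(i^1_e)^2 .
\]
Apply H\"older's inequality with exponents $(\lambda,\lambda',\lambda')$ that depend only on $t$ and satisfy $\lambda t^2/b^2<\beta^2$. Choose $M$ large, and then $\ell$ large.

By Lemma~\ref{resist}(i), $\E_0e^{\lambda t^2Y_1/2}$ is bounded independently of $\mu$, and
\[
\log\E_0e^{\lambda't^2Y_2/2}\le Ce^{-\beta^2M/2}\|z\|^2\le\eta\Gamma .
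\]
By Lemma~\ref{limit}, $\E_0Y_3\le(\sigma^2+2\eta)\Gamma+O(1+\sqrt\Gamma)$ for large $L$. The variable $Y_3$ is a sum of local functions of $s$, and the square of its Lipschitz constant is at most $C_{\eta,M}\sum z_e^4\le\eta\Gamma$. So Lemma~\ref{resist}(ii) gives
\[
\frac1{\lambda'}\log\E_0e^{\lambda't^2Y_3/2}\le\frac{t^2}2\,\E_0Y_3+C\eta\Gamma .
\]
Altogether, $\log\E_{\Q_\mu}e^{t\langle p,\varphi\rangle}\le(t^2\sigma^2/2+C\eta)\Gamma+O(1+\sqrt\Gamma)$, with $C$ independent of $\eta$. The lemma follows since $\eta$ is arbitrary.
\end{proof}

Fix $\gamma<1$ and $\gamma'<\alpha$, and let $\theta$ be the corresponding value of the ratio in Theorem~\ref{lattice}. Take
\[
a=1,\qquad\mu=e^{-\theta K},\qquad h_0=\theta K(1+\kappa_d\gamma'^2)/\gamma' .
\]
For $h\in[h_0,h_0+1]$ and large $L$, each of the three terms in \eqref{master} is at most $e^{-\theta K+o(K)}$, by Lemma~\ref{moments}. So $\log Z(1)\ge-Ne^{-\theta K+o(K)}$. By \eqref{pressure} and \eqref{Zupper}, $B_d(K)\le e^{-\theta K+o(K)}$, and $\theta$ can be taken arbitrarily close to $\theta_d$.

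For $d\ge3$, the matching lower bound is Lemma~\ref{tails}.

\subsection{The lower bound in the plane.}

The idea is that if blocking were too rare, a large disk would not feel the walls. The surface could then be bent cheaply until it reaches one of them.

Write $\kappa=\kappa_2$ and $W=W_0$. Suppose that $B_2(K)<e^{-(\theta_2+2\varepsilon)K}$ for some $\varepsilon>0$ and infinitely many $K$. Limits are taken along these values. For each of them, the same inequality holds for $B$ on arbitrarily large tori, and $L$ is chosen as large as needed. With $n=\lfloor(\theta_2+\varepsilon)K/2\rfloor$,
\begin{equation}\label{absurd}
e^{2n}B\le e^{-\varepsilon K}.
\end{equation}
Attach resistances to $T$ as was done for $\varphi$. Given $r$, the density of $T$ is then proportional to $\exp(-\mathcal E_r(T,T)/2-W(T))$.

\smallskip
\emph{Step 1: the walls do not change the resistances.} Apply \eqref{master} and \eqref{crude} with $\gamma=\gamma'=\beta/2$, $\mu=e^{-2K}$, $a=-CK$ and $h\in[a/2,a/2+1]$. For large $C$ this gives $\log Z(-CK)\ge-Ne^{-K}$. By \eqref{pressure} and $B\ge2^{-K-1}$, we get $\log Z(0)\ge-CKNB$. In view of \eqref{Zupper}, the law of $r$ under $\P$ has density at most $e^{CKNB}$ with respect to its law under $\P_0$.

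The variable $\sqrt{R_k}$ is the minimum of $(\sum s_e^2i_e^2)^{1/2}$ over unit flows across the annulus with $|i_e|\le1$. So $\bar R_k=\min(R_k,g)$ is $2\sqrt g$-Lipschitz in $s$. For $k\le n$, take the sum of $N'\ge cNe^{-2n}$ translates of $\bar R_k$ that depend on disjoint sets of edges. It is $2\sqrt{gN'}$-Lipschitz. Lemma~\ref{resist}(ii), Jensen's inequality and the density bound give
\[
|\E\bar R_k-\E_0\bar R_k|\le C(KNB/N')^{1/2}\le C(Ke^{2n}B)^{1/2}\to0 .
\]
By Lemmas~\ref{limit} and~\ref{annuli}, and since $\bar R_k\le g$,
\begin{equation}\label{sumR}
\sum_{k=1}^n\bar R_k=gn-o(K)\qquad\text{in $\P$-probability.}
\end{equation}

\smallskip
\emph{Step 2: the cost of a shift.} Let $t$ be any real number with $\kappa t^2\le1$, that is, $gt^2/2\le2$. The following estimates are uniform in $t$. For $0\le k\le n$, set
\[
\Psi_k=\sum_{k<j\le n}\bar R_j\psi_j,\qquad T^k=T+t\Psi_k,\qquad\xi_k=\mathcal E_r(T,\Psi_k).
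\]
Then $\mathcal E_r(\Psi_k,\Psi_k)\le g(n-k)$. To control the walls, define
\[
w_x(T)=U'\big(\max(T_x,K/8)\big)+\sum_{e\ni x}e^{-2T_e^+},\qquad S_k(T)=\sum_{|x|<e^k}w_x(T).
\]
These functions have three properties. First, $|\partial_xW|\le w_x$. Second, $\E w_x\le CB$, by Lemma~\ref{tails} with $\alpha<2$ and because $U'(K/8)\le C2^{-K}$. Third, $\log w_x$ is $8$-Lipschitz for the supremum norm, because $0\le(\log U')'(y)=(K-1)/y-1+U'(y)\le8$ for $y\ge K/8$.

Integration by parts gives $\E[\xi_k\mid r]=-\E[\sum_x\Psi_k(x)\partial_xW\mid r]$. So $\max_k|\E[\xi_k\mid r]|$ has mean at most $Cne^{2n}B$, which tends to $0$. Given $r$, the field $T$ minus its average has a log-concave density with respect to the Gaussian field, by Pr\'ekopa's theorem. By \eqref{herbst}, $\xi_k$ is conditionally sub-Gaussian with variance parameter $gn$. Therefore the event $\mathcal A=\{\max_k|\xi_k|\le K^{2/3}\}$ has probability tending to one.

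Let $\mathcal A_k$ be the event that $\mathcal A$ holds and $S_j(T^j)\le1/K$ for all $k<j\le n$. The difference $T^{j-1}-T^j$ is bounded by $g|t|$ and supported in $\{|x|<e^j\}$. On $\mathcal A_k$, it follows that $W(T^{j-1})-W(T^j)\le C/K$ for $j>k$, and so $W(T^k)\le W(T)+C$. Since $\Psi_k$ depends only on $r$, comparing the conditional densities at $T$ and $T^k$ gives, for every measurable $\mathcal B\subset\R^V$,
\begin{equation}\label{shift}
\P(\mathcal A_k,\ T^k\in\mathcal B)\le e^{gt^2(n-k)/2+o(K)}\,\P(T\in\mathcal B).
\end{equation}
Take $\mathcal B=\{S_k>1/K\}$, which has probability at most $CKe^{2k}B$. As $gt^2/2\le2$, we get $\P(\mathcal A_k\setminus\mathcal A_{k-1})\le e^{-\varepsilon K+o(K)}$ from \eqref{absurd}. Hence $\P(\mathcal A_0)\to1$.

\smallskip
\emph{Step 3: reaching the walls.} Let $e_0$ be an edge at the origin and $h$ the median of $T_{e_0}$, so that $\P(T_0\ge h)\ge1/4$. At both ends of $e_0$, $\Psi_0$ equals the sum in \eqref{sumR}.

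First take $t=-\gamma'$, where $\gamma'=\min(\alpha,\kappa^{-1/2})$. By \eqref{shift} with $k=0$,
\[
\P\big(T_{e_0}\le h-\gamma'gn+o(K)\big)\ge e^{-2\kappa\gamma'^2n-o(K)} .
\]
Lemma~\ref{tails} and \eqref{absurd} then give $\alpha(h-\gamma'gn)^+>2n(1-\kappa\gamma'^2)$ for large $K$. Either $\gamma'=\alpha$ or the right-hand side is zero. In both cases,
\begin{equation}\label{hlow}
h\ge2n(1+\kappa\gamma'^2)/\gamma' .
\end{equation}

Next let $\gamma$ maximize $q(\gamma)=K\log(1+\gamma)-\gamma h-2\kappa\gamma^2n$ on $[0,1]$. Since $\kappa<1$, we may take $t=\gamma$, and we obtain in the same way
\[
\P\big(T_0\ge h+\gamma gn-o(K)\big)\ge e^{-2\kappa\gamma^2n-o(K)} .
\]
As $\Phi$ is $1$-Lipschitz, Lemma~\ref{tails} and \eqref{absurd} give $\Phi(h+\gamma gn)+2\kappa\gamma^2n\ge2n$. The first-order condition for $q$ shows that the same $\gamma$ attains the maximum defining $\Phi(h+\gamma gn)$. So the last inequality reads $q(\gamma)\ge2n$, and in particular $\gamma>0$. Together with \eqref{hlow}, it yields
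\[
K\log(1+\gamma)\ge2n\,(1+\gamma/\gamma')(1+\kappa\gamma\gamma').
\]
Thus $2n\le\theta_2K$, which contradicts the choice of $n$. The proof of Theorem~\ref{lattice} is complete. \qed

\section{The closed model}

The vertices are now stations with $K$ docks, and there are $M\ge2$ vehicles. Users arrive at each station at rate $1$ and take a vehicle if there is one. A trip has exponential duration with mean $\tau>0$ and ends at a uniformly chosen edge. The vehicle is left at the oldest free dock of the two endpoints. If both are full, a new trip begins. This is the model of \cite{FG}, with the local rule for returns.

The state is the word of free docks, and $n=M-NK+|v|\ge0$ vehicles are traveling. Returns occur as arrivals do in the open model with $\rho=n/(N\tau)$. The two partial balance relations of Section 2 show that $w\cdot(N\tau)^n/n!$ is invariant, where $w$ is \eqref{product} for $\rho=1$.

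The process is irreducible. Indeed, all states are recurrent, since this measure is positive, and each state leads to a word of length $NK$. From such a word one can remove the first one or two letters and append them again in any order, and these moves generate all permutations.

The stationary law is therefore obtained as follows. Take $(T,v)$ as in Theorem~\ref{surface} with $\rho=1$, and an independent Poisson variable $n$ with mean $N\tau$. Then condition on $\Omega_M=\{n-|v|=M-NK\}$. Let $I_M$ be the mean proportion of empty stations, and $B_M$ the mean proportion of edges with two full endpoints.

\begin{theorem}\label{closed}
Assume \eqref{dim} and let $0<\eta<1/2$. There are $c,K_0>0$ and a function $N_0$, depending only on $\Delta,A,\tau,\eta$, such that
\[
I_M+B_M\le e^{-cK}
\]
whenever $K\ge K_0$, $N\ge N_0(K)$ and $\eta K\le M/N-\tau\le(1-\eta)K$.
\end{theorem}

\begin{proof}
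Let $X=\beta\sum_eT_e^-+\log(1+1/K)\,\#\{x:v_x=K\}$. Given $v$, the variables $-T_x$ at full stations are independent exponentials with mean $1$. Hence
\[
N\Big(\frac{B_M}4+\frac{I_M}{2K}\Big)\le\E[X\mid\Omega_M]\le\log\frac{Z(0)\,\E e^X}{Z(0)\,\P(\Omega_M)} .
\]
Multiplying the weight by $e^X$ halves the lower wall and replaces $F$ by $F+p_{K-1}/K$. The latter function is at most $F+p_K\le1$ on $[1,\infty)$, and at most $1+1/K!$ elsewhere. As in \eqref{Zupper}, the numerator is at most $(K+\Delta+1)(1+1/K!)^N$. It is thus enough to prove that the denominator is at least $\exp(-Ne^{-cK})$.

Let $\gamma=\min(\eta,\beta/2)$ and $H=K\log(1+\gamma)/\gamma\ge(1-\eta/2)K$. Let $y=K+\tau-M/N$, which lies in $[\eta K,(1-\eta)K]$. Set $\mu=e^{-\gamma\eta K/(6A)}$ and $\delta=e^{-\gamma\eta K/4}$. By \eqref{crude}, the event
\[
\mathcal G=\Big\{\sum_xe^{\gamma|\varphi_x|}\le4N(2/\mu)^A\Big\}
\]
has $\Q_\mu$-probability at least $1/2$. The entropy inequality $\Q_\mu(\mathcal G)\log(1/\P_0(\mathcal G))\le D_\mu+\log2$ and Lemma~\ref{massive} give $\P_0(\mathcal G)\ge\frac14\exp(-CNe^{-cK})$.

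Let $T=h+\varphi$, with $\varphi\in\mathcal G$ and $h\in[y-1,y-1+\delta]$. The numbers $z_x=e^{-\gamma T_x}+e^{\gamma(T_x-H)}$ satisfy $\sum z_x\le CNe^{-\gamma\eta K/3}$. By \eqref{Ubound}, $W_0(T)\le C\sum z_x\le N\delta$ for large $K$. We also claim that
\[
\big|\E[v_x\mid T]-1-T_x\big|\le CKz_x .
\]
For $T_x\le0$ this is clear. For $T_x>0$, the left-hand side is $T_xU'(T_x)=Kp_K(T_x)/F(T_x)$. If $z_x\le1/2$, this is at most $2Kz_x$, because $p_K\le1-F\le z_x$. Otherwise it is at most $T_x\le K+z_x/\gamma\le CKz_x$.

Since $\sum T_x=Nh$, the conditional mean of $|v|$ is within $2N\delta$ of $Ny$. Its conditional variance is at most $NK^2$. So for large $N$, $|v|$ is within $3N\delta$ of $Ny$ with conditional probability at least $1/2$. The value of $n$ required by $\Omega_M$ is then within $3N\delta$ of $N\tau$. By Stirling's formula, it has probability at least $e^{-N\delta}$ when $K$, and then $N$, are large. Integrating over $h$ and $\varphi$,
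\[
Z(0)\,\P(\Omega_M)\ge\frac\delta2\,\P_0(\mathcal G)\,e^{-2N\delta},
\]
which is the required bound.
\end{proof}

\end{document}
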